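\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MI}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\UD}{\Delta^{\leftharpoonup}_{\mu}}
\newcommand{\ud}{\delta^{\leftharpoonup}_{\mu}}
\newcommand{\pf}{\smallskip\noindent{\sf [Proof]}: }
\newcommand{\stat}[1]{\medskip\noindent{\bf #1:}}
\newcommand{\done}{\hfill$\Box$\medskip}
\begin{document}
\title{Sharp Lower Bounds on the One-way Unlocalizable Information Deficit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We prove that the one-way unlocalizable information deficit of any
bipartite state is at least
$\ln n-S(\rho^B)+\min\{1/4,1-\lambda\}\,\MI$,
where $n$ is the dimension of the measured system $B$, $\lambda$ is the largest
eigenvalue of $\rho^B$, and $\MI$ is the mutual information.
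For $\lambda\ge3/4$ the coefficient of $\MI$ is optimal in every dimension.
We also find the optimal coefficient for a measured qubit, for dyadic spectra, and in
the limit $\lambda\to0$. The proof rests on a sharp information exclusion relation for
a biased qubit with quantum memory. A corrected vanishing criterion and a polygamy
inequality follow.

\section*{1. Introduction}

A local measurement generally increases the entropy of a bipartite state and destroys
part of its correlations. The least possible increase is the one-way information deficit
\cite{deficit}, and the least possible loss is the quantum discord \cite{discord}.
The opposite extremes are also of interest. Buscemi, Gour and Kim \cite{BGK} introduced
unlocalizable entanglement in their study of polygamy, and Xi, Fan and Li \cite{XFL}
defined the corresponding unlocalizable discord $\ud$. Zhu and Fei \cite{ZF} then defined
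the one-way unlocalizable information deficit $\UD$, the largest entropy increase under a
von Neumann measurement on $B$.

Two quantities feed this increase: the local purity $P=\ln n-S(\rho^B)$ and the mutual
information $\MI$. One always has $\UD\le P+\MI$. The single-copy lower bounds known to
us are
\begin{equation}\label{old}
\UD\ge\ud\ge\tfrac12\MI,\qquad \UD\ge P,\qquad \UD\ge\tfrac12(P+\MI).
\end{equation}
The comparison with $\ud$ is part of Theorem 1 of \cite{ZF}. The bound $\ud\ge\MI/2$ is
from \cite{BGK,XFL} and uses an argument of Christandl and Winter \cite{CW}. The value
$P$ is the maximal coherence, or intrinsic randomness, of $\rho^B$ alone
\cite{purity,Meng}. The last bound is immediate from the uncertainty relation with quantum
memory \cite{Berta,CP}. For related many-copy rates see \cite{YHW}.
The bounds (\ref{old}) do not say whether one measurement can collect the \emph{whole}
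purity together with a definite share of the correlations. When $\MI\le P$, none of them
exceeds $P$.

In this paper we show that this is possible, and that the share is governed by the largest
eigenvalue $\lambda$ of $\rho^B$, with no dependence on either dimension:
\begin{equation}\label{main}
\UD(\rho^{AB})\ge P+\min\{\tfrac14,1-\lambda\}\,\MI .
\end{equation}
No coefficient larger than $\min\{\frac12,1-\lambda\}$ is possible. We reach this limit
for all $\lambda\ge3/4$, for qubits, for a class of spectra containing the dyadic ones,
and asymptotically as $\lambda\to0$. A companion bound strengthens the last inequality in
(\ref{old}), and recovers the missing $P/2$ up to at most half a bit.

Inequality (\ref{main}) comes from a strong data processing inequality with quantum side
information. General inequalities of this type, with dimension-dependent constants, were
obtained in \cite{GR,LaR}, and we borrow the use of the Kubo--Mori metric along line
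segments from \cite{GR}. We also use the logarithmic-mean form of entropy production
\cite{CM}, and compare reference states in the spirit of \cite{JLR}. The new steps are
the sharp two-level inequality with its remainder term, and the reduction of an arbitrary
spectrum to two levels.

\section*{2. One-way unlocalizable information deficit}

\subsection*{2.1. Definition}

Let $H_A$ and $H_B$ be finite dimensional, with $\dim H_B=n\ge2$. Logarithms are natural.
For a rank-one von Neumann measurement $\{\Pi_i^B\}$, let $p_i$ be the outcome
probabilities and $\rho_i^A$ the conditional states. Following \cite{XFL,ZF}, put
\begin{align*}
\ud(\rho^{AB})&=S(\rho^B)-S(\rho^{AB})+\max_{\{\Pi^B_i\}}\sum_ip_iS(\rho_i^A),\\
\UD(\rho^{AB})&=\max_{\{\Pi^B_i\}}S\Big(\sum_i\Pi_i^B\rho^{AB}\Pi_i^B\Big)-S(\rho^{AB}),
\end{align*}
and $\MI=S(\rho^A)+S(\rho^B)-S(\rho^{AB})$. The entropy after the measurement is
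$H(\{p_i\})+\sum_ip_iS(\rho_i^A)$, where $H$ is the Shannon entropy. Hence
\begin{equation}\label{upper}
\UD-P\le\ud\le\MI .
\end{equation}

We work with unnormalized positive operators, and set $S(x)=-\Tr x\ln x$ and
$D(x\|y)=\Tr[x(\ln x-\ln y)-x+y]$. The function $D$ is nonnegative, homogeneous and
monotone under channels. It is subadditive:
$D(x+x'\|y+y')\le D(x\|y)+D(x'\|y')$. In particular, adding the same positive operator
to both arguments cannot increase it.

For $x,y>0$ and $s>0$, let $L_x$ and $R_y$ denote left and right multiplication, and put
$$
Q_s(X;x,y)=\Tr X^\dagger(L_x+sR_y)^{-1}(X),\qquad
\|X\|_x^2=\int_0^\infty\frac{Q_s(X;x,x)}{1+s}\,ds .
$$
The form $Q_s$ is jointly convex in $(X,x,y)$ \cite{LR}. In $(x,y)$ it is nonincreasing
and homogeneous of degree $-1$. Expansion in the eigenbases of $x$ and $y$ gives
$\|X^\dagger\|_x=\|X\|_x$ and
\begin{equation}\label{ints}
\int_0^\infty\frac{Q_s(x-y;x,y)}{1+s}ds=\Tr(x-y)(\ln x-\ln y),\qquad
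\int_0^\infty\frac{s\,Q_s(x-y;x,y)}{(1+s)^2}ds=D(x\|y).
\end{equation}
On the segment $\gamma_u=(1-u)x+uy$, the convex function
$\phi(u)=\|y-x\|^2_{\gamma_u}$ is the second derivative of $-S(\gamma_u)$. So Taylor's
formula gives
\begin{equation}\label{seg}
D(\gamma_u\|\gamma_v)=\int_u^v(\xi-u)\phi(\xi)\,d\xi .
\end{equation}

\subsection*{2.2. Measurements with random phases}

Let $\rho\ge0$ act on $H_A\otimes\mathbb C^N$, with blocks
$\rho_{jk}=\langle j|\rho|k\rangle$ and marginal $a=\sum_j\rho_{jj}$. Let $w$ be a
probability vector with $N$ positive entries, also regarded as a diagonal matrix.
Let $z_1,\dots,z_N$ be independent uniform phases, and define
\begin{align*}
\rho_z&=\sum_{j,k}\bar z_jz_k\,\rho_{jk},\\
\chi(\rho)&=\E D(\rho_z\|a)=S(a)-\E S(\rho_z),\\
J_w(\rho)&=D(\rho\|a\otimes w),\\
d_w(\rho)&=J_w(\rho)-\chi(\rho)=\E S(\rho_z)-S(\rho)-\sum_j\Tr\rho_{jj}\ln w_j .
\end{align*}
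The map $\rho\mapsto(\rho_z)_z$ is a measurement sending $a\otimes w$ to the constant $a$.
Thus $d_w\ge0$. We do \emph{not} assume that the second marginal of $\rho$ equals $w$.
The functionals $\chi,J_w,d_w$ are homogeneous and continuous in $\rho$, so we may take
$\rho>0$ when convenient.

If $\Tr\rho=1$, measuring in the basis
\begin{equation}\label{basis}
|v_x\rangle=N^{-1/2}\sum_jz_je^{2\pi ijx/N}|j\rangle,\qquad x=1,\dots,N,
\end{equation}
leaves a state of mean entropy $\ln N+\E S(\rho_z)$. Apply this to $\rho^{AB}$ in an
eigenbasis of $\rho^B$, and let $w$ list the nonzero eigenvalues. Levels with eigenvalue
zero do not contribute to $\rho_z$. We obtain
\begin{equation}\label{link}
\UD(\rho^{AB})\ge P+d_w(\rho^{AB}),\qquad J_w(\rho^{AB})=\MI .
\end{equation}
Therefore an inequality $\chi\le r\,d_w$ yields $\UD\ge P+\MI/(1+r)$.

We prove such inequalities by grouping levels. Partition the levels into sets $T_t$ with
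weights $m_t=\sum_{j\in T_t}w_j$. Let $\rho^{(t)}$ be the diagonal block of $\rho$ on
$T_t$, and let $w^{(t)}=w|_{T_t}/m_t$. Put
$$
V_z=\sum_t\sum_{j\in T_t}\bar z_j|t\rangle\langle j|,\qquad
\hat\rho_z=V_z\rho V_z^\dagger,\qquad a_z=\sum_t\rho^{(t)}_z .
$$
The operator $\hat\rho_z$ has one level for each set, and its marginal on $A$ is $a_z$.

\stat{Lemma 1} For every such partition,
\begin{align}
\chi(\rho)&=\E\chi(\hat\rho_z)+\E D(a_z\|a)
\le\E\chi(\hat\rho_z)+\sum_t\chi(\rho^{(t)}),\label{chain}\\
d_w(\rho)&\ge\E d_m(\hat\rho_z)+\sum_td_{w^{(t)}}(\rho^{(t)}).\label{super}
\end{align}

\pf Applying fresh random phases to $\hat\rho_z$ produces an operator distributed as
$\rho_z$. This gives the equality in (\ref{chain}), and subadditivity gives the
inequality. The left side of (\ref{super}) minus its right side equals
$$
D\Big(\rho\,\Big\|\bigoplus_t\rho^{(t)}\Big)
-\E D\Big(\hat\rho_z\,\Big\|\bigoplus_t\rho_z^{(t)}\Big).
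$$
This is nonnegative by data processing, since $\E V_z^\dagger V_z$ is the identity.
\done

Call a probability vector \emph{regular} if it arises from $(1)$ by repeatedly splitting
an entry into equal parts. Uniform vectors are regular. By Kraft's inequality, any list of
powers of $1/2$ with sum at most $1$ can be completed to a regular vector. In particular,
dyadic probability vectors are regular.

Call a vector $x$ \emph{dominated} if $x_j\le u_j$ for all its indices and some regular
$u$, possibly with more entries. Rounding up to powers of $1/2$ shows that every positive
vector with sum at most $1/2$ is dominated. When extra levels occur, we extend $\rho$ and
$w$ by zeros.

\stat{Lemma 2} If $u$ is regular, then $\chi\le d_u$, that is, $2\chi\le J_u$.

\pf By Lemma 1 and induction it suffices to treat the uniform vector on $N$ levels, with
$\Tr\rho=1$. For two mutually unbiased bases with outcomes $X$ and $Y$, the relation of
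\cite{Berta} states that $S(X|A)+S(Y|A)\ge\ln N+S(\rho)-S(a)$.
Take the basis (\ref{basis}) and the basis obtained by replacing $z_j$ with $z_jc_j$,
where $c_j=e^{i\pi j(j+N)/N}$. The sequence $c$ has period $N$, and its nontrivial cyclic
autocorrelations vanish, so the bases are mutually unbiased. Both conditional entropies
have mean $\ln N-\chi$. Hence $2\chi\le\ln N-S(\rho)+S(a)=J_u$.
\done

The next lemma uses a phase-independent operator on $A$ to fill an arbitrary spectrum up
to a regular one. For $0<\theta<1$ define
\begin{align*}
K_\theta(x,f)&=D(x\|\theta(x+f))+D(f\|(1-\theta)(x+f))\\
&=S(x+f)-S(x)-S(f)-\Tr x\ln\theta-\Tr f\ln(1-\theta).
\end{align*}

\stat{Lemma 3} If $\theta w$ is dominated, then for every $f\ge0$ on $H_A$,
$$
\E D(\rho_z+f\|a+f)\le d_w(\rho)+\E K_\theta(\rho_z,f).
$$

\pf Write a dominating regular vector as $u=\theta w+(1-\theta)v$, with $v$ a probability
vector. Let $\rho'=\rho+f\otimes v$. Then $\rho'_z=\rho_z+f$, so the left side is
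$\chi(\rho')$. Lemma 2 and subadditivity give
$$
2\chi(\rho')\le D(\rho\|\theta(a+f)\otimes w)+D(f\otimes v\|(1-\theta)(a+f)\otimes v)
=J_w(\rho)+K_\theta(a,f).
$$
The second formula for $K_\theta$ shows that
$K_\theta(a,f)=\E K_\theta(\rho_z,f)-\chi(\rho)+\chi(\rho')$. Substitution proves the
claim.
\done

\subsection*{2.3. Information exclusion for two levels}

Let $\tau\ge0$ act on $H_A\otimes\mathbb C^2$, with levels $0,1$ and weights $w=(p,q)$.
Write $J=J_w$, $d=d_w$, $\alpha=\tau_{00}/p$ and $\beta=\tau_{11}/q$, so that
$a=p\alpha+q\beta$. Define
$$
\chi_Z(\tau)=K_q(\tau_{11},\tau_{00})=pD(\alpha\|a)+qD(\beta\|a),\qquad
\K(\tau)=K_{1/2}(q\beta,q\alpha).
$$

\stat{Lemma 4} If $p\ge q>0$, then
$$
\text{(i)}\ \ \chi\le\frac pq\,d,\qquad
\text{(ii)}\ \ \K\le\chi_Z\le d,\qquad
\text{(iii)}\ \ \chi+\K\le\max\Big\{3,\frac pq\Big\}\,d .
$$

\pf Assume $\tau>0$. Let $\gamma_u$ and $\phi$ refer to the segment from $\alpha$ to
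$\beta$, so that $a=\gamma_q$.

(i) Put $E=|0\rangle\langle1|$ and let $\tau$ evolve by generalized amplitude damping,
$$
\dot\tau=p\big(E\tau E^\dagger-\tfrac12\{E^\dagger E,\tau\}\big)
+q\big(E^\dagger\tau E-\tfrac12\{EE^\dagger,\tau\}\big).
$$
The marginal $a$ is constant, $\tau(t)$ stays positive definite, and
$$
\tau_{01}(t)=e^{-t/2}\tau_{01},\qquad
\alpha(t)=\gamma_{q(1-e^{-t})},\qquad \beta(t)=\gamma_{q+pe^{-t}}.
$$
Thus $\tau(t)\to a\otimes w$, and both $J$ and $\chi$ tend to zero. We compare their
derivatives at a fixed time.

Let $X=pE\tau-q\tau E$, and let $e_k$ be the eigenvalues of $\tau$. In an eigenbasis of
$\tau$ we have $X_{kl}=(pe_l-qe_k)E_{kl}$, and
$$
-\dot J=-\Tr\dot\tau(\ln\tau-\ln w)
=\sum_{k,l}|E_{kl}|^2(pe_l-qe_k)\ln\frac{pe_l}{qe_k}
=\int_0^\infty\frac{Q_s(X;\tau,\tau)}{p+qs}\,ds .
$$
Splitting the weight $p/(p+qs)$ gives
\begin{equation}\label{split}
-p\dot J=\|X\|_\tau^2+(p-q)\int_0^\infty\frac{s\,Q_s(X;\tau,\tau)}{(p+qs)(1+s)}\,ds .
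\end{equation}

Let $\sigma$ be a Hermitian unitary on $\mathbb C^2$ with eigenvectors $|\pm\rangle$, and
let $G$ be any operator. The form $Q_s(G;\tau,\tau)$ is unchanged by
$(G,\tau)\mapsto(-\sigma G\sigma,\sigma\tau\sigma)$. Averaging the two pairs and using
joint convexity, we get
\begin{equation}\label{pinch}
Q_s(G;\tau,\tau)\ge Q_s(G_{+-};\tau_{++},\tau_{--})+Q_s(G_{-+};\tau_{--},\tau_{++}).
\end{equation}

For the first term of (\ref{split}), take a uniform phase $\zeta$ and put
$$
Y=\zeta\tau_{01}+\bar\zeta\tau_{10},\qquad F=\bar\zeta E,\qquad \sigma=F+F^\dagger,
\qquad|\pm\rangle=(|0\rangle\pm\zeta|1\rangle)/\sqrt2 .
$$
Then $\tau_{\pm\pm}=(a\pm Y)/2$, and
$$
G:=\bar\zeta X+\zeta X^\dagger=\tfrac12[F-F^\dagger,\tau]+\tfrac{p-q}2\{\sigma,\tau\}.
$$
The anticommutator is block diagonal in the basis $|\pm\rangle$, while
$(F-F^\dagger)|\pm\rangle=\pm|\mp\rangle$. Hence $G_{+-}=G_{-+}=Y/2$. By (\ref{pinch}) and
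(\ref{ints}),
$$
\|X\|_\tau^2=\tfrac12\E\|G\|_\tau^2
\ge\tfrac14\E\Tr Y[\ln(a+Y)-\ln(a-Y)]=-\dot\chi .
$$
The last equality uses $\chi=S(a)-\E S(a+Y)$, $\dot Y=-Y/2$ and the symmetry
$Y\mapsto-Y$.

For the second term, use (\ref{pinch}) with $G=X$ and the basis $|0\rangle,|1\rangle$.
Since $X_{01}=pq(\beta(t)-\alpha(t))$,
$$
Q_s(X;\tau,\tau)\ge pq^2\,Q_{s'}\big(\alpha(t)-\beta(t);\alpha(t),\beta(t)\big),
\qquad s'=qs/p .
$$
Now $ds/(p+qs)=ds'/(q(1+s'))$ and $s/(1+s)\ge s'/(1+s')$. By (\ref{ints}), the second
term is at least $(p-q)pq\,D(\alpha(t)\|\beta(t))$. Integrating (\ref{split}) over time
gives, for the initial operator,
\begin{equation}\label{rem}
p\,d-q\chi=pJ-\chi\ge(p-q)pq\int_0^\infty D(\alpha(t)\|\beta(t))\,dt\ge0 .
\end{equation}
This proves (i).

(ii) By (\ref{seg}),
$$
\K=q\int_0^1\min\{u,1-u\}\phi(u)\,du\le\int_0^1\min\{pu,q(1-u)\}\phi(u)\,du=\chi_Z .
$$
Also $J=\chi_Z+D(\tau\|\tau_{00}\oplus\tau_{11})\ge\chi_Z+\chi$ by data processing. This
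last step is the two-basis inequality of \cite{CW,BGK}.

(iii) For $q\ge1/3$, add (i) and (ii). Suppose $q<1/3$, and put $\bar u=(4+3q)/9$ and
$M=\max\{\bar u,1-\bar u\}$. Substitute $y=e^{-t}$ in (\ref{rem}). Formula (\ref{seg}) and
two applications of Jensen's inequality give
\begin{equation}\label{low}
\int_0^\infty D(\alpha(t)\|\beta(t))\,dt
\ge\int_0^1\frac y2\,\phi\big(q(1-y)+\tfrac23y\big)\,dy
\ge\frac{\phi(\bar u)}4\ge\frac{\phi(1/2)}{8M},
\end{equation}
where the last step uses $\gamma_{\bar u}\le2M\gamma_{1/2}$.

For positive definite operators $W_0,W_1$ and $0<u<1$,
$$
[(1-u)W_0+uW_1]^{-1}+[uW_0+(1-u)W_1]^{-1}\le\frac{(W_0+W_1)^{-1}}{u(1-u)} .
$$
Indeed, simultaneous diagonalization by congruence reduces this to scalars. For scalars,
the product of the two brackets is $u(1-u)(W_0+W_1)^2+(1-2u)^2W_0W_1$. Taking
$W_0=L_\alpha+sR_\alpha$ and $W_1=L_\beta+sR_\beta$ yields
$\phi(u)+\phi(1-u)\le\phi(1/2)/(2u(1-u))$. Hence
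$$
\K=q\int_0^{1/2}u[\phi(u)+\phi(1-u)]\,du\le\frac{q\ln2}2\,\phi(1/2).
$$
Combining this with (\ref{rem}) and (\ref{low}), and using $\ln2<0.7$, we obtain
$$
\chi+\vartheta\K\le\frac pq\,d,\qquad \vartheta=\frac{(1-2q)(1-q)}{2.8\,qM}.
$$
If $q\le1/4$, the numerator is at least $3/8$ and $qM\le19/144$. So $\vartheta\ge1$, and
(iii) follows. If $1/4<q<1/3$, then $M=\bar u$, and the inequality $\vartheta\ge1/q-3$ is
equivalent to $43.2q^2-1.8q-2.2\ge0$. This polynomial equals $0.05$ at $q=1/4$ and
increases from there. By (ii),
$\chi+\K\le(p/q+\max\{0,1-\vartheta\})\,d\le3d$.
\done

The proof of (i) remains valid when $\zeta$ is uniform on $\{\pm1,\pm i\}$. Thus, for a
qubit $B$ with $\rho^B$ diagonal and any quantum memory $A$, the outcomes of the Pauli
measurements $\sigma_x$ and $\sigma_y$ satisfy
\begin{equation}\label{excl}
\MI(\sigma_x:A)+\MI(\sigma_y:A)\le2\lambda\,\MI(\rho^{AB}).
\end{equation}
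The standard exclusion relation \cite{Berta,CP} has $P+\MI$ on the right, which does not
vanish on general product states. Relation (\ref{excl}) also differs from the
complementary-correlations inequality of \cite{WWC}, in which both parties are measured.

\subsection*{2.4. Lower bounds and their optimality}

For the nonzero spectrum $w$ of $\rho^B$, let $R$ be the infimum of
$\sum_jw_j\ln(w_j/u_j)$ over regular vectors $u$ with at least as many entries as $w$.

\stat{Theorem 1} Every bipartite state satisfies
$$
\UD(\rho^{AB})\ge\ln n-S(\rho^B)+\kappa\,\MI(\rho^{AB})
$$
with each of the following values of $\kappa$ that applies:
\begin{itemize}
\item[(a)] $\kappa=\min\{1/4,1-\lambda\}$, always;
\item[(b)] $\kappa=1-\lambda$, if $\rho^B$ has rank two;
\item[(c)] $\kappa=1/2$, if the nonzero spectrum of $\rho^B$ is regular;
\item[(d)] $\kappa=\frac{1-2\epsilon_k}{2-2\epsilon_k}$ with
$\epsilon_k=\frac2{k-1}\ln\frac{k+1}2$, if $\lambda\le k^{-3}$ for an integer $k\ge2$.
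\end{itemize}
In particular, $\kappa=\frac12-O(\lambda^{1/3}\ln(1/\lambda))$ is admissible as
$\lambda\to0$. Moreover, every state satisfies
\begin{equation}\label{add}
\UD(\rho^{AB})\ge P+\tfrac12(\MI-R),\qquad R\le\min\{P,\ln2\}.
\end{equation}

\pf We use (\ref{link}) throughout. Part (b) is Lemma 4(i), and (c) is Lemma 2. For any
regular $u$, Lemma 2 also gives
$2\chi(\rho^{AB})\le\MI+\sum_jw_j\ln(w_j/u_j)$. This proves the first inequality in
(\ref{add}). The uniform vector on $n$ levels gives $R\le P$, and a vector dominating
$w/2$ gives $R\le\ln2$.

(a) Order the weights as $\lambda=w_1\ge w_2\ge\cdots$. If there is only one level, then
$\chi=0$. Otherwise we show, by induction on the number of levels, that every $\rho\ge0$
satisfies
\begin{equation}\label{ind}
\chi(\rho)\le r\,d_w(\rho),\qquad r=\max\Big\{3,\frac\lambda{1-\lambda}\Big\}.
\end{equation}

Split the levels into $T_0$ and $T_1$, of weights $p$ and $q$. Let $a^{(t)}$ be the
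marginal of $\rho^{(t)}$. The phases on the two sets are independent, so
\begin{align*}
\E D(a_z\|a)&=\E D(\rho_z^{(0)}+a^{(1)}\|a)
+\E D(\rho_z^{(1)}+\rho_z^{(0)}\|a^{(1)}+\rho_z^{(0)})\\
&\le\chi(\rho^{(0)})+\E D(\rho_z^{(1)}+f\|a^{(1)}+f).
\end{align*}
Here $f$ may be any operator with $0\le f\le\rho_z^{(0)}$ that depends only on the phases
in $T_0$. Fix these phases and apply Lemma 3 to $\rho^{(1)}$.

If $q\le1/2$, choose $\theta=1/2$ and $f=(q/p)\rho_z^{(0)}$. Then (\ref{chain}) gives
\begin{equation}\label{recA}
\chi(\rho)\le\E(\chi+\K)(\hat\rho_z)+\chi(\rho^{(0)})+d_{w^{(1)}}(\rho^{(1)}).
\end{equation}
If instead we know that $w|_{T_1}$ is dominated, choose $\theta=q$ and $f=\rho_z^{(0)}$.
Then
\begin{equation}\label{recB}
\chi(\rho)\le\E(\chi+\chi_Z)(\hat\rho_z)+\chi(\rho^{(0)})+d_{w^{(1)}}(\rho^{(1)}).
\end{equation}
By (\ref{super}), it suffices to bound the first term of either inequality by
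$r\,\E d_{(p,q)}(\hat\rho_z)$ and the second by $r\,d_{w^{(0)}}(\rho^{(0)})$. There are
three cases.

\emph{Case 1: $\lambda\ge1/2$.} Take $T_0=\{1\}$, so that $\chi(\rho^{(0)})=0$. Use
(\ref{recA}) and Lemma 4(iii).

\emph{Case 2: $\lambda<1/2$ and $w_1+w_2\ge3/4$.} Again take $T_0=\{1\}$. Round $w_2$ up
to $1/2$, and round the later entries, whose sum is at most $1/4$, up to powers of $1/2$.
The total is at most $1$, so $w|_{T_1}$ is dominated. Lemma 4(i) and (ii), with the two
levels exchanged, give $\chi+\chi_Z\le d/\lambda$. Since $\lambda\ge3/8$, (\ref{recB})
proves the claim.

\emph{Case 3: $\lambda<1/2$ and $w_1+w_2<3/4$.} Let $T_1$ be the shortest initial segment
of weight $q\ge1/4$. Then $q<1/2$. If $T_1=\{1\}$, each entry in $T_0$ is at most
$w_2<\frac34-\lambda\le\frac34p$. Otherwise each entry is below $\frac14<\frac34p$. Thus
the entries of $w^{(0)}$ are at most $3/4$, and induction gives
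$\chi(\rho^{(0)})\le3d_{w^{(0)}}(\rho^{(0)})$. Since $p/q\le3$, (\ref{recA}) and
Lemma 4(iii) finish this case.

This proves (\ref{ind}), and $1/(1+r)=\min\{1/4,1-\lambda\}$.

(d) Put $t=(k-1)/(k+1)$. We first show that $tw$ is dominated. Round each $tw_j$ up to the
nearest number $1/(k^2b\,2^\ell)$, with integers $k\le b<2k$ and $\ell\ge0$. This is
possible because $\lambda\le k^{-3}$. It costs a factor at most $1+1/k$, so the rounded
entries sum to at most $1-1/k$.

Let $U_b$ be the sum of those with a given $b$. Split $1$ into $k^2$ equal pieces and
assign $\lceil k^2U_b\rceil$ of them to $b$. There are enough pieces, since
$\sum_b\lceil k^2U_b\rceil\le k^2(1-1/k)+k=k^2$. Split each assigned piece into $b$ equal
parts. By Kraft's inequality, further halvings produce all the required entries. So
$tw\le u$ for a regular $u$.

Set $\rho'=t\rho+a\otimes(u-tw)$. Its marginal is $a$, and $\rho'_z=(1-t)a+t\rho_z$.
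Lemma 2 and subadditivity give $2\chi(\rho')\le J_u(\rho')\le tJ_w(\rho)$.

To compare $\chi(\rho')$ with $\chi(\rho)$ we use a reverse convexity estimate of the kind
found in \cite{GR,LaR}. On the segment from $a$ to $\rho_z$, the function
$(1-\xi)\phi(\xi)$ is nonincreasing, because $\gamma_\xi/(1-\xi)$ is increasing. The
function $\max\{t-\xi,0\}/(1-\xi)$ is also nonincreasing. Chebyshev's integral inequality
and (\ref{seg}) give
$$
D(\gamma_t\|\gamma_0)\ge[t+(1-t)\ln(1-t)]\,D(\gamma_1\|\gamma_0)
=t(1-\epsilon_k)D(\rho_z\|a).
$$
Since $\epsilon_k<1$, it follows that $\chi(\rho)\le J_w(\rho)/(2-2\epsilon_k)$, which
proves (d).
\done

Since $R\le P$, (\ref{add}) contains the bound $(P+\MI)/2$. It is strictly stronger
whenever $R<P$, in particular whenever $P>\ln2$. We next show that the coefficients in
Theorem 1 are optimal in the ranges announced.

\stat{Theorem 2} Fix $n\ge2$ and $1/n\le\lambda<1$. If $\UD\ge P+\kappa\MI$ holds for all
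states with $\dim H_B=n$ and largest marginal eigenvalue $\lambda$, then
$\kappa\le\min\{1/2,1-\lambda\}$.

\pf For a pure state, the entropy after the measurement is $H(\{p_i\})$, with maximum
$\ln n$. Thus $\UD=\ln n=P+\MI/2$ for every spectrum, and $\kappa\le1/2$.

Now let $\lambda>1/2$ and $\nu=(1-\lambda)/(n-1)$. Take $A$ to be a qubit, and for
$0<t<\nu$ put
$$
\rho^{AB}=|\psi\rangle\langle\psi|+|0\rangle\langle0|\otimes
\Big(\nu\sum_{j=1}^{n-1}|j\rangle\langle j|-t|1\rangle\langle1|\Big),\qquad
|\psi\rangle=\sqrt\lambda|00\rangle+\sqrt t|11\rangle .
$$
Then $\rho^B={\rm diag}(\lambda,\nu,\dots,\nu)$ and $\rho^A={\rm diag}(1-t,t)$. The
nonzero eigenvalues of $\rho^{AB}$ are $\lambda+t$, $\nu-t$, and $n-2$ copies of $\nu$.
As $t\to0$, we therefore have $S(\rho^{AB})=S(\rho^B)+O(t)$ and $\MI=t\ln(1/t)+O(t)$.

Let $\{|v_i\rangle\}$ be an optimal basis, and put $y_i=|\langle0|v_i\rangle|^2$ and
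$b_i=|\langle1|v_i\rangle|^2$. Then $p_i=\nu+(\lambda-\nu)y_i\ge\nu$, and
$$
\det(p_i\rho_i^A)=tb_i[\nu(1-y_i)-tb_i]\le t\nu(1-y_i)b_i .
$$
A qubit state with determinant at most $ct$ has entropy at most $ct\ln(1/t)+O(t)$,
uniformly for bounded $c$. Hence
$$
0\le\UD-P\le H(\{p_i\})-\ln n+t\ln\frac1t\,\sum_i\frac{\nu(1-y_i)}{p_i}\,b_i+O(t).
$$
This forces $p_i\to1/n$, and so $y_i\to1/n$ and $\nu(1-y_i)/p_i\to1-\lambda$. Since
$\sum_ib_i=1$ and $H(\{p_i\})\le\ln n$, we conclude that
$\UD-P\le(1-\lambda+o(1))\,\MI$.
\done

In particular, no positive state-independent $\kappa$ exists. The pure states also show
that (c) is attained for every regular spectrum, and product states show that the
coefficient $1$ of $P$ cannot be raised. For $n=2$, Theorem 2 shows that the constant in
(\ref{excl}) is optimal too, since a smaller constant would improve (b).

\subsection*{2.5. Discussions on tradeoff relations}

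Theorem 2 of \cite{ZF} asserts that $\UD$ and $\ud$ vanish together. This needs a
correction, since $\rho^A\otimes|0\rangle\langle0|$ has $\ud=0$ and $\UD=\ln n$. The right
quantity to compare with $\ud$ is the excess of $\UD$ over $P$.

\stat{Corollary 1} For every bipartite state,
$$
\min\{\tfrac14,1-\lambda\}\,\ud(\rho^{AB})\le\UD(\rho^{AB})-P\le\ud(\rho^{AB}).
$$
The conditions $\UD=P$, $\ud=0$ and $\rho^{AB}=\rho^A\otimes\rho^B$ are equivalent.

\pf Combine Theorem 1(a) with (\ref{upper}). For $\lambda<1$ these show that each
condition is equivalent to $\MI=0$. For $\lambda=1$ the state is a product, and all three
conditions hold.
\done

\stat{Corollary 2} For a pure state of $ABC$, with all measurements made on $B$,
$$
\UD(\rho^{AB})+\UD(\rho^{CB})\ge\UD(\rho^{(AC)B})+P-R .
$$
Equality holds if $C$ is trivial and the nonzero spectrum of $\rho^B$ is regular.

\pf Add (\ref{add}) for the two pairs, and use
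$\MI(\rho^{AB})+\MI(\rho^{CB})=2S(\rho^B)$ and $\UD(\rho^{(AC)B})=\ln n$. In the stated
case $R=0$, and the two terms on the left are $\ln n$ and $P$.
\done

The uncertainty bound in (\ref{old}) gives this polygamy inequality only without the
nonnegative term $P-R$.

\section*{3. Conclusion}

We have shown that one von Neumann measurement can convert all of the local purity, and a
dimension-independent fraction of the mutual information, into entropy. The best fraction
is exactly $1-\lambda$ when $\lambda\ge3/4$ or $B$ is a qubit. It is exactly $1/2$ for
regular spectra, and it tends to $1/2$ as $\lambda\to0$.

We have not determined the best fraction for general spectra with $n\ge3$ and
$\lambda<3/4$. There it lies between $1/4$ and $\min\{1/2,1-\lambda\}$, so (\ref{main})
is within a factor of two of the optimal coefficient. Whether the upper value is always
valid remains open.

\end{document}
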